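\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}

\title{Order Recovery in the One-Dimensional Latent Space Model\\
by Breadth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place points at random on a segment of length $n$, and join two points at
distance $d$ with probability $cf(d)$. Chen, Kannan and Khanna proved that, for
$f(d)=e^{-d}$ and for $f(d)=1/(d+1)$, a sample of $\tilde O(n/\delta^2)$ points
is enough for an efficient algorithm that sees only the graph to order, up to
reflection, all pairs that are more than $\delta$ apart. We give a short
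elementary proof that treats both functions at once. The algorithm links
vertices with similar common-neighbor counts and then runs breadth-first search
twice. The analysis consists of a Chernoff bound, a reflection inequality and
an observation about shortest paths. For the second function it also saves a
factor of $\log n$ in the sample size.
\end{abstract}

\section{Introduction}

In many networks, two entities are more likely to be linked when their hidden
attributes are similar. The latent space model of Hoff, Raftery and
Handcock~\cite{HRH} expresses this by placing the vertices in a metric space and
letting the probability of an edge fall with distance. The recovery problem asks
how much of the geometry can be read back from the graph. When the space is a
segment, the first thing to ask for is the order of the vertices.

Chen, Kannan and Khanna~\cite{CKK} solved this problem on a long segment with a
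nearly linear number of vertices. Their proof first estimates distances of
constant size to within a small additive error. For this it computes expected
degrees and common-neighbor counts in closed form, and removes the terms caused
by the endpoints, with a separate argument for each decay function. It then
identifies the middle vertex of suitable triples, propagates an orientation
through the triples, and ranks the vertices by reachability in the resulting
directed graph.

The problem is also studied under the name \emph{seriation}. Janssen and
Smith~\cite{JS} threshold the common-neighbor counts, order many small random
subgraphs by unit interval graph recognition, and then align and merge these
orders. Janssen, Lin and Smith~\cite{JLS} show how to refine a coarse order when
the decay function has bounded support. Issartel, Giraud and
Verzelen~\cite{IGV} attain minimax rates by splitting the vertex set around
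every vertex, orienting the splits consistently, and re-examining the undecided
pairs. In these papers the edge probabilities vary over a constant fraction of
the segment, whereas in~\cite{CKK} the relevant fraction is about $1/n$. We know
of no earlier proof of the theorems of~\cite{CKK} other than the original one.

Our proof borrows three ideas. We compare two vertices by the largest difference
between their common-neighbor counts with a third vertex. This statistic is due
to Zhang, Levina and Zhu~\cite{ZLZ}. It is related to the similarity distance of
Lov\'asz and Szegedy~\cite{LS}, and is used in~\cite{IGV} to find nearest
neighbors. We order the vertices by searching from an end vertex found by a
previous search, as in the recognition of unit interval graphs~\cite{CKNOS,Cor}.
Shortest paths are also a standard estimate of latent distance~\cite{ACPV},
including after filtering by common neighbors~\cite{PSTW}. Finally, we pair
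points by reflection, as in the usual proof of Wintner's theorem that a
convolution of symmetric unimodal functions is unimodal~\cite{Win}.

\subsection{Problem Statement and Results}

Let $V$ be a set of $m\ge3$ vertices whose positions $x_v$ are independent and
uniform on $[0,n]$, where $n\ge4$. Given the positions, each pair $u,v$ is an
edge of $G$ independently with probability $cf(|x_u-x_v|)$, where $0<c\le1$. An
ordering of $V$ has \emph{precision} $\delta$ if, possibly after reflecting the
segment, $u$ comes before $v$ whenever $x_v-x_u>\delta$. To \emph{recover the
order} is to compute such an ordering from $G$ and the parameters of the model.

The main result of~\cite{CKK} (Theorems 1 and 2 there) is that, for constants
$0<c\le1$ and $0<\delta<0.1$, the order can be recovered in polynomial time with
probability $1-1/\mathrm{poly}(n)$ when
\begin{equation}\label{eq:ckk}
m\ge\Theta\Big(\frac{n\log n}{c^2\delta^2}\Big)\ \text{ for } f(x)=e^{-x},
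\qquad
m\ge\Theta\Big(\frac{n\log^2 n}{c\,\delta^2}\Big)\ \text{ for } f(x)=\frac1{x+1}.
\end{equation}
We show that the first bound suffices for both functions. This gives the second
statement as well, since $1/c\le\log n$ for large $n$.

The proof is shorter because it never needs an accurate distance. It is enough
to have a graph that joins all very close pairs and no pair that is a large
constant factor farther apart. Hop counts in such a graph may distort distances
badly, but they still increase along the segment (Lemma~\ref{lem:bfs}). The
statistic of~\cite{ZLZ} provides such a graph, once we know that it grows
linearly with small distances. The inequality in~\cite{ZLZ} gives only quadratic
growth here, which would cost $\delta^{-4}$ in the sample size. Reflection gives
linear growth, and shows that the endpoint term has a favorable sign and can be
dropped (Lemma~\ref{lem:kernel}). Thus we need no closed forms, degree
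estimates, endpoint corrections or oriented triples. The price is that the
absolute constant hidden in~\eqref{eq:ckk} is much larger than in~\cite{CKK}.

\subsection*{Organization}
Section~\ref{sec:math} states two standard tail bounds. Section~\ref{sec:order}
contains the whole proof of the main result. Section~\ref{sec:position} deduces
the recovery of positions, and Section~\ref{sec:concl} concludes.
Appendix~\ref{sec:small} is an extension that is not needed for constant $c$: it
shows that the second bound in~\eqref{eq:ckk} remains sufficient when $c$ is
polynomially small in $n$.

\section{Math Tools}\label{sec:math}

All logarithms are natural. The main proof uses only the first of these bounds.

\begin{proposition}[Chernoff bound]\label{prop:chernoff}
Let $Z$ be a sum of independent random variables with values in $[0,1]$. If
$\E Z\le B$ and $0<t\le B$, then $\Pr(|Z-\E Z|\ge t)\le2e^{-t^2/(3B)}$.
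\end{proposition}

\begin{proposition}[Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Mas}]\label{prop:dkw}
Let $F_m$ be the empirical distribution function of $m$ independent samples with
distribution function $F$. For every $t>0$,
$\Pr(\sup_x|F_m(x)-F(x)|\ge t)\le2e^{-2mt^2}$.
\end{proposition}

\section{Recovering the Order}\label{sec:order}

Call the sample \emph{$r$-dense} if every closed subinterval of $[0,n]$ of
length $r$ contains a vertex.

\begin{lemma}\label{lem:dense}
If $mr/n\ge24\log m$, then the sample is $r$-dense with probability at least
$1-m^{-11}$.
\end{lemma}

\begin{proof}
Every such subinterval contains a cell $[ir/2,(i+1)r/2]\subseteq[0,n]$ with $i$
an integer. There are at most $2n/r\le m$ cells, and each is empty with
probability at most $e^{-mr/(2n)}\le m^{-12}$.
\end{proof}

We assume only that $f:[0,\infty)\to[0,1]$ is nonincreasing and that, for some
$0<\kappa<1$,
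\begin{equation}\label{eq:f}
\int_0^\infty f(t)^2\,dt\le1
\qquad\text{and}\qquad
f(s)-f(t)\ge\kappa(t-s)\quad\text{for }0\le s\le t\le3.
\end{equation}
Both $e^{-x}$ and $1/(x+1)$ satisfy this with $\kappa=1/21$.

\begin{theorem}\label{thm:main}
Let $f$ satisfy~\eqref{eq:f}. There is a constant $C$, depending only on
$\kappa$, such that for all $0<c,\delta\le1$ and
$m\ge Cn\log m/(c^2\delta^2)$, Algorithm~\ref{alg} outputs an ordering of
precision $\delta$ with probability at least $1-1/m$. It runs in time $O(m^3)$.
\end{theorem}

To compare this with~\eqref{eq:ckk}, put $Q=Cn/(c^2\delta^2)$. Since $m/\log m$
is increasing, the hypothesis holds for all $m\ge2Q\log Q$. For fixed $c,\delta$
and large $n$ we have $\log Q\le2\log n$, so $m\ge4Cn\log n/(c^2\delta^2)$
suffices, and both statements in~\eqref{eq:ckk} follow. More generally,
$\log Q=O(\log n)$ whenever $c\delta\ge1/\mathrm{poly}(n)$.

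Let $N(u,w)$ be the number of common neighbors of $u$ and $w$ in $G$, and set
\[
k=\frac6{\kappa^2},\qquad r=\frac{\delta}{9k^3},\qquad
\lambda=\frac{c^2(m-2)}n,\qquad
D(u,v)=\frac1\lambda\max_{w\ne u,v}|N(u,w)-N(v,w)|.
\]

\begin{algorithm}[htb]
\caption{Order Recovery by Two Searches}\label{alg}
Form the graph $H$ on $V$ whose edges are the pairs with $D(u,v)\le4r$\;
Take any vertex $v_0$, and let $v_1$ be a vertex farthest from $v_0$ in $H$\;
List the vertices by increasing distance from $v_1$ in $H$, breaking ties
arbitrarily\;
\end{algorithm}

\begin{definition}
A graph on $V$ is an \emph{$(r,k)$-proximity graph} if it joins every pair with
$|x_u-x_v|\le2r$ and no pair with $|x_u-x_v|>kr$.
\end{definition}

Section~\ref{sec:bfs} shows that the last two steps succeed on any proximity
graph. Section~\ref{sec:prox} shows that the first step produces one.

\subsection{Order Recovery from a Proximity Graph}\label{sec:bfs}

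\begin{lemma}\label{lem:bfs}
Let $r>0$ and $k\ge2$. If the sample is $r$-dense and $H$ is an
$(r,k)$-proximity graph, then steps 2 and 3 of Algorithm~\ref{alg} give an
ordering of precision $9k^3r$.
\end{lemma}

\begin{proof}
The shortest-path distance $h$ in $H$ satisfies
\begin{equation}\label{eq:hops}
\frac{|x_u-x_v|}{kr}\le h(u,v)\le1+\frac{|x_u-x_v|}r.
\end{equation}
The lower bound holds because no edge is longer than $kr$. For the upper bound,
density lets us walk from $u$ towards $v$ in steps of length between $r$ and
$2r$ until $v$ is within $2r$.

We claim that for any $b\ge kr$ and any vertices $o,u,v$,
\begin{equation}\label{eq:mono}
x_o\le x_u+b\ \text{ and }\ x_v>x_u+3kb
\quad\Longrightarrow\quad h(o,u)<h(o,v).
\end{equation}
On a shortest path from $o$ to $v$, let $w$ be the last vertex with
$x_w\le x_u+b$. The next vertex lies beyond $x_u+b$, and no edge is longer than
$b$, so $x_u<x_w\le x_u+b$. By~\eqref{eq:hops},
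\[
h(w,u)\le1+\frac br\le\frac{2b}r\le\frac{(3k-1)b}{kr}<h(w,v).
\]
Hence $h(o,u)\le h(o,w)+h(w,u)<h(o,w)+h(w,v)=h(o,v)$, which
proves~\eqref{eq:mono}.

Orient the segment so that $x_{v_0}\le x_{v_1}$, and apply~\eqref{eq:mono} with
$o=v_0$, $u=v_1$ and $b=kr$. Since $v_1$ is farthest from $v_0$, no vertex lies
more than $3k^2r$ to the right of $v_1$. Now reflect the segment, so that
$x_{v_1}\le x_u+3k^2r$ for every $u$. Applying~\eqref{eq:mono} with $o=v_1$ and
$b=3k^2r$ gives $h(v_1,u)<h(v_1,v)$ whenever $x_v-x_u>9k^3r$.
\end{proof}

\subsection{A Proximity Graph for Both Decay Functions}\label{sec:prox}

For $x,z\in[0,n]$, let
\[
K(x,z)=\int_0^n f(|t-x|)\,f(|t-z|)\,dt.
\]
By Cauchy--Schwarz and~\eqref{eq:f}, $K(x,z)\le2$.

\begin{lemma}\label{lem:kernel}
Let $x,y\in[0,n]$ and $d=|x-y|$. Then $|K(x,z)-K(y,z)|$ is at most $d$ for every
$z\in[0,n]$, and at least $\kappa^2\min\{d,1\}$ for every $z$ in some
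subinterval of $[0,n]$ of length $1$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $x=\mu-a$ and $y=\mu+a$, where $a=d/2$ and
$\mu\ge n/2$. For $s\ge0$ define
\[
\phi_a(s)=f(|s-a|)-f(s+a).
\]
This is nonnegative because $f$ is nonincreasing, and for every $T\ge0$,
\begin{equation}\label{eq:mass}
\int_0^T\phi_a(s)\,ds=\int_{-a}^af(|t|)\,dt-\int_{T-a}^{T+a}f(|t|)\,dt\le d.
\end{equation}
The difference $f(|t-x|)-f(|t-y|)$ equals $\phi_a(s)$ at $t=\mu-s$ and
$-\phi_a(s)$ at $t=\mu+s$. Writing $z=\mu-b$, we get
\[
K(x,z)-K(y,z)=\int_0^{\mu}\phi_a(s)f(|s-b|)\,ds
-\int_0^{n-\mu}\phi_a(s)f(|s+b|)\,ds.
\]
Both integrals lie in $[0,d]$ by~\eqref{eq:mass}, which gives the upper bound.

Since $n-\mu\le\mu$, extending the second integral to $[0,\mu]$ can only
increase it. So for $b\ge0$,
\begin{equation}\label{eq:reflect}
K(x,z)-K(y,z)\ge\int_0^\mu\phi_a(s)\phi_b(s)\,ds,
\end{equation}
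and the integrand is nonnegative. Let $I$ be the unit interval with right
endpoint $\max\{a,2\}$. As $x\ge0$ and $n\ge4$, we have $I\subseteq[1,\mu]$.
Take $s,b\in I$. Then $|s-a|\le2$ and
$s+a=|s-a|+2\min\{s,a\}\ge|s-a|+\min\{d,1\}$, so~\eqref{eq:f} gives
$\phi_a(s)\ge\kappa\min\{d,1\}$. Also $\phi_b(s)\ge f(1)-f(2)\ge\kappa$.
Restricting the integral in~\eqref{eq:reflect} to $I$ proves the lower bound
for all $z=\mu-b$ with $b\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C=6000k^6$, so that $\lambda r^2\ge24\log m$. For $u\ne w$, given $x_u$
and $x_w$, each of the other $m-2$ vertices is a common neighbor independently
with probability $c^2K(x_u,x_w)/n$. Thus $N(u,w)$ is binomial with mean
$\lambda K(x_u,x_w)\le2\lambda$. By Proposition~\ref{prop:chernoff},
\begin{equation}\label{eq:conc}
|N(u,w)/\lambda-K(x_u,x_w)|\le r
\end{equation}
fails with probability at most $2e^{-\lambda r^2/6}\le2m^{-4}$.
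Lemma~\ref{lem:dense} applies because $mr/n\ge\lambda r^2$. So with probability
at least $1-1/m$, the sample is $r$-dense and~\eqref{eq:conc} holds for all
pairs. Assume this event.

Let $u\ne v$ and $d=|x_u-x_v|$. Since $r<1/3$, the unit interval of
Lemma~\ref{lem:kernel} contains at least three vertices, and hence one other
than $u$ and $v$. That lemma and~\eqref{eq:conc} give
\[
\kappa^2\min\{d,1\}-2r\le D(u,v)\le d+2r.
\]
If $d\le2r$, then $D(u,v)\le4r$. If $D(u,v)\le4r$, then
$\min\{d,1\}\le6r/\kappa^2=kr<1$, so $d\le kr$. Hence $H$ is an
$(r,k)$-proximity graph, and by Lemma~\ref{lem:bfs} the output has precision
$9k^3r=\delta$. Computing $N$ and $D$ takes time $O(m^3)$, and the two searches
take time $O(m^2)$.
\end{proof}

\section{Recovering the Position}\label{sec:position}

With more vertices, an ordering yields positions by spacing the vertices evenly.
This step is Theorem~3 of~\cite{CKK}, and we include its short argument for
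completeness.

\begin{theorem}
Let $f$ satisfy~\eqref{eq:f}, fix $0<c,\delta\le1$, and let
$m\ge10n^2\log n/\delta^2$. Let $u_1,\dots,u_m$ be the output of
Algorithm~\ref{alg}. With probability $1-O(1/n)$, possibly after reflection,
$|x_{u_i}-in/m|<2\delta$ for all $i$.
\end{theorem}

\begin{proof}
For large $n$ Theorem~\ref{thm:main} applies, so assume that the ordering has
precision $\delta$. Let $y_1<\dots<y_m$ be the sorted positions. If
$x_{u_i}>y_i+\delta$, then the $i$ leftmost vertices all come before $u_i$,
which is impossible. The case $x_{u_i}<y_i-\delta$ is symmetric, so
$|x_{u_i}-y_i|\le\delta$. By Proposition~\ref{prop:dkw} with $t=\delta/n$,
applied to both orientations, $|y_i-in/m|<\delta$ holds for all $i$ except with
probability at most $4n^{-20}$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Recovering the order requires small distances only up to a constant factor, and
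common neighbors supply these for every nonincreasing function
satisfying~\eqref{eq:f}. The algorithm uses nothing about $f$ except $\kappa$.
We have not revisited the complementary results of~\cite{CKK} on distinguishing
two position vectors. It would be useful to know whether an equally short
analysis can give constants of practical size.

\appendix
\section{Extension to Vanishing $c$}\label{sec:small}

The model of~\cite{CKK} takes $c$ to be constant, and Theorem~\ref{thm:main}
gives the second bound in~\eqref{eq:ckk} for all $c\ge1/\log n$. For much
smaller $c$, even nearby vertices typically have no common neighbor at that
sample size, so the counts used here and in~\cite{CKK} no longer concentrate.
A change to step 1 of the algorithm handles this range.

\begin{theorem}\label{thm:small}
Let $f$ satisfy~\eqref{eq:f} and put $\Lambda=1+\int_0^nf$. There is a constant
$C'$, depending only on $\kappa$, such that for all $0<c,\delta\le1$ and
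$m\ge C'\Lambda n\log m/(c\delta^2)$, an ordering of precision $\delta$ can be
found in polynomial time with probability $1-O(1/m)$.
\end{theorem}

For $f(x)=1/(x+1)$ we have $\Lambda=1+\log(n+1)$, so the second bound
in~\eqref{eq:ckk} suffices whenever $c\delta\ge1/\mathrm{poly}(n)$. Some lower
limit on $c$ is needed for that bound. If $c\to0$ with $n$, $\delta$ and $cm$
fixed, then a positive fraction of the vertices are isolated.

Below, $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a
matrix.

\begin{proposition}[Matrix Bernstein bound {\cite[Theorem 1.6]{Tro}}]\label{prop:bern}
Let $Z_i$ be finitely many independent $d_1\times d_2$ random matrices with
$\E Z_i=0$ and $\|Z_i\|\le R$. If $\|\sum_i\E Z_iZ_i^{\top}\|$ and
$\|\sum_i\E Z_i^{\top}Z_i\|$ are at most $\sigma^2$, then for $t>0$,
\[
\Pr\Big(\Big\|\sum_iZ_i\Big\|\ge t\Big)
\le(d_1+d_2)\exp\Big(-\frac{t^2}{2\sigma^2+2Rt/3}\Big).
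\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Put $k=66/\kappa^2$, $r=\delta/(9k^3)$, $\rho=(m-2)/n$, $\beta=c\sqrt{3\rho}$
and $\tau=c\rho r$. By the choice of $C'$ we may assume that
$c\rho r^2/(\Lambda\log m)$ exceeds any given constant. Then
Lemma~\ref{lem:dense} applies, and each of the $O(m^4)$ estimates below fails
with probability at most $m^{-10}$.

\emph{The statistic.} Fix $u\ne v$, and let $d=|x_u-x_v|$ and
$U=V\setminus\{u,v\}$. For $w\in V$, let $A_w\in\{0,1\}^U$ indicate the
neighbors of $w$ in $U$, and let $P_w=(cf(|x_w-x_z|))_{z\in U}$. Let $A$ and $P$
be the symmetric matrices with columns $A_w$ and $P_w$ for $w\in U$. Among the
$U\times U$ matrices whose columns have norm at most $\beta$, compute an $M$
that minimizes $\|M-A\|$ to within an additive error of $1$. This is a
semidefinite program that depends on $G$ only through $A$, and it can be solved
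in polynomial time. Define
\[
D'(u,v)=\|M(A_u-A_v)\|/(c\rho\beta).
\]

\emph{Randomness of the positions.} Let $q=P_u-P_v$. For all $w,w'\in V$,
Proposition~\ref{prop:chernoff} gives
\[
|\langle P_w,P_{w'}\rangle-c^2\rho K(x_w,x_{w'})|\le c^2\rho r,\qquad
\|P_w\|_1\le3c\rho\Lambda,\qquad
\|q\|_1\le c\rho(2d+r)\ \text{ if }d\le1.
\]
Indeed, given the positions of $u,v,w,w'$, the quantities
$\langle P_w,P_{w'}\rangle/c^2$, $\|P_w\|_1/c$ and $\|q\|_1/c$ are sums of
independent terms in $[0,1]$. Their means are, respectively, within $2$ of
$\rho K(x_w,x_{w'})$, at most $2\rho\Lambda$, and at most $2\rho d$
by~\eqref{eq:mass}. In the same way, at least $\rho/3$ vertices of $U$ lie in
the unit interval that Lemma~\ref{lem:kernel} assigns to $x_u,x_v$.

Taking $w=w'$ shows that $\|P_w\|\le\beta$. So $P$ is feasible for the program,
$\|q\|\le2\beta$, and $\|Pq\|\le\beta\|q\|_1$. At least $\rho/3$ entries
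$\langle P_w,q\rangle$ of $Pq$ have absolute value at least
$c^2\rho(\kappa^2\min\{d,1\}-2r)$. Therefore
\begin{equation}\label{eq:Pq}
\frac{\|Pq\|}{c\rho\beta}\ge\frac{\kappa^2\min\{d,1\}-2r}3,
\qquad\text{and}\qquad
\frac{\|Pq\|}{c\rho\beta}\le2d+r\ \text{ if }d\le1.
\end{equation}

\emph{Randomness of the edges.} Fix positions with these properties. Apply
Proposition~\ref{prop:bern} to the off-diagonal part of $A-P$, with one summand
for each pair, $R=1$ and $\sigma^2=3c\rho\Lambda$. It gives $\|A-P\|\le\tau+1$,
and hence $\|M-P\|\le2\|A-P\|+1\le3\tau$. Next condition on $A$, which fixes
$M$ and is independent of $A_u$ and $A_v$. Apply the proposition to
$M(A_u-P_u)$, with one summand for each column, $R=\beta$ and
$\sigma^2=3c\rho\Lambda\beta^2$. It gives $\|M(A_u-P_u)\|\le\beta\tau$, and
likewise for $v$. Thus
\[
\|M(A_u-A_v)-Pq\|\le2\beta\tau+\|M-P\|\,\|q\|\le8\beta\tau,
\]
so $D'(u,v)$ is within $8r$ of $\|Pq\|/(c\rho\beta)$.

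By~\eqref{eq:Pq}, $d\le2r$ implies $D'(u,v)\le13r$, and $D'(u,v)\le13r$ implies
$\min\{d,1\}\le kr<1$. So the pairs with $D'(u,v)\le13r$ form an
$(r,k)$-proximity graph, and Lemma~\ref{lem:bfs} completes the proof.
\end{proof}

\end{document}
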